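# Distribution-Free Tests of Independence in Subexponential Dimension

Claude

*Autonomous unpublished manuscript*

## Summary

Mutual independence of $d$ variables can be tested from $n$ observations through the largest pairwise rank correlation. Gumbel limits for this maximum are known when $\log d=o(n^{1/3})$ for Spearman's rho and Kendall's tau, and when $\log d=o(n^\theta)$, $\theta<1/8$, for Hoeffding's $D$ and its relatives. We prove that, after a deterministic and distribution-free transformation, the same limits hold whenever $\log d=o(n)$. The main tool is an exact tail asymptotic for degenerate $U$-statistics with bounded kernels, valid over the whole moderate deviation range. We also determine when the transformation can be omitted. For the classical statistics, the necessary and sufficient condition in this regime is $\log d=o(n^{1/2})$. Far beyond it, the size of the existing test based on Hoeffding's $D$ tends to one, while the sizes of the others tend to zero.

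*Some key words*: Cramér-type moderate deviation; Degenerate $U$-statistic; Gumbel distribution; Hoeffding's $D$; Linear rank statistic; Mutual independence.

## 1. Introduction

### 1·1. Literature review

Let $X=(X_1,\ldots,X_d)^{\mathrm T}$ have continuous margins, and let $H_0$ be the hypothesis that its entries are mutually independent. Jiang (2004) obtains a Gumbel limit for the largest sample correlation, and Zhou (2007) does so for the largest Spearman correlation. Han et al. (2017) treat simple linear rank statistics with Lipschitz scores and non-degenerate rank-type $U$-statistics with bounded kernels. Their Theorems 1 and 2 give a Gumbel limit when $\log d=o(n^{1/3})$.

Drton et al. (2020) add degenerate $U$-statistics. They assume non-negative summable eigenvalues, uniformly bounded eigenfunctions and $\log d=o(n^\theta)$, where $\theta$ depends on the decay of the eigenvalues. For Hoeffding's $D$, Blum–Kiefer–Rosenblatt's $R$ and Bergsma–Dassios–Yanagimoto's $\tau^*$, their condition allows any $\theta<1/8$. They leave open the optimal range of the underlying moderate deviation theorem. The recent work of Zhao et al. (2026) retains the growth conditions of both papers.

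This paper makes three contributions. First, we obtain Gumbel limits for all three families when $\log d=o(n)$. The Lipschitz condition and the conditions on the sign and decay of the eigenvalues are removed, and unbounded scores are admitted at the cost of a factor reflecting their size. Second, we find the exact tail of a bounded degenerate $U$-statistic throughout the moderate deviation range, which answers the question of Drton et al. (2020). Third, we give necessary and sufficient conditions for the validity of the existing tests, and their limiting sizes when these conditions fail.

### 1·2. Other related work

For Pearson's correlation, Cai & Jiang (2012) exhibit phase transitions under spherical distributions, and Shao & Zhou (2014) introduce a skewness correction. Our results are analogues for ranks.

Cramér series for bounded non-degenerate $U$-statistics are known (Borovskikh & Weber, 2003; Féray et al., 2016), so that part of Theorem 1 is an application of existing tail estimates. Wu et al. (2026) study maxima of studentized non-degenerate $U$-statistics at deviations $o(n^{1/6})$. For bounded permutation sums, Liu et al. (2026) reach deviations $o(n^{1/4})$ with a third-cumulant correction; this would yield the sufficiency of $\log d=o(n^{1/2})$ for Spearman's rho. We reach $o(n^{1/2})$ by combining the zero-free region of Barvinok (2016) with the cumulant method of Saulis & Statulevičius (1991).

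In the degenerate case, Osipov (1978) and Yurinskii (1991) study large deviations of norms of sums in a Hilbert space, which correspond to positive semidefinite kernels of order two. The rank statistics of interest have higher order, and their higher-order terms affect the answer. Nikitin & Ponikarov (1999) obtain logarithmic asymptotics for bounded kernels through a bifurcation analysis, an idea we reuse in Lemma 1. Our change of measure follows Bahadur & Ranga Rao (1960) and Bolthausen (1986). The Poisson approximation is that of Han et al. (2017).

## 2. Testing procedures

### 2·1. Three families of tests

Let $X_{1,\cdot},\ldots,X_{n,\cdot}$ be independent copies of $X$. For $j<k$, let $\sigma_{jk}(i)$ be the rank in coordinate $k$ of the observation having rank $i$ in coordinate $j$. Under $H_0$, the permutation $\sigma_{jk}$ is uniform.

*Family I* consists of the simple linear rank statistics. After an affine change, each non-constant one has the form
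$$
V_{jk}=\sum_{i=1}^n a_{ni}b_{n\sigma_{jk}(i)},\qquad \sum_i a_{ni}=\sum_i b_{ni}=0,\qquad \sum_i a_{ni}^2=\sum_i b_{ni}^2=n.
$$
Put $M_n=\max_i|a_{ni}|\max_i|b_{ni}|\ge1$. The conditions of Han et al. (2017) imply $M_n=O(1)$.

For the other two families, $U_{jk}$ is a $U$-statistic in the pairs $(X_{i,j},X_{i,k})$ that depends only on $\sigma_{jk}$. Its kernel $h$ is fixed, bounded, symmetric and of order $m$, and we put $M_n=1$. Let $P$ be the uniform law on $[0,1]^2$, let $h^{(r)}$ be the Hoeffding projections under $P$, and centre $h$ so that $h^{(0)}=0$.

*Family II* consists of the non-degenerate statistics, those with $h^{(1)}\ne0$.

*Family III* consists of those with $h^{(1)}=0$ for which the integral operator $\mathcal K$ on $L^2(P)$ with kernel $\binom m2h^{(2)}$ has a positive eigenvalue. We scale $h$ so that the largest eigenvalue is one.

In families I and II, let $W_{jk}$ be the statistic standardized under $H_0$, and define
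$$
I_n(x)=\sup_{z\in\mathbb R}\{zx-\log E_{H_0}e^{zW_{12}}\},\qquad L_n=\max_{j<k}2I_n(W_{jk}).
$$
Han et al. (2017) use $W_{jk}^2$ in place of $2I_n(W_{jk})$.

Family III needs more notation. List the non-zero eigenvalues of $\mathcal K$ as $\lambda_1,\lambda_2,\ldots$, where $\lambda_1=\cdots=\lambda_\mu=1$ and $\lambda_l<1$ for $l>\mu$. They are square summable, and each of their eigenfunctions is bounded and centred. Put
$$
\kappa=e^{-\mu/2}\prod_{l>\mu}e^{-\lambda_l/2}(1-\lambda_l)^{-1/2}.
$$
Let $\phi=(\phi_1,\ldots,\phi_\mu)^{\mathrm T}$ be an orthonormal basis of the leading eigenspace. Let $\nu$ be the uniform probability on the unit sphere $\mathbb S$ of $\mathbb R^\mu$. For $u\in\mathbb S$, write $\phi_u=u^{\mathrm T}\phi$ and let $\Pi_u$ be the projection onto $u^\perp$. For a law $Q$, write $Qf=\int f\,dQ$ and
$$
\Theta(Q)=\int h\,dQ^m,\qquad g_Q(z)=m\int h(z,\cdot)\,dQ^{m-1}-m\Theta(Q),\qquad b_Q=\Pi_uQ\phi.
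$$
Consider the following equations in $(Q,\beta)$:
$$
\log\frac{dQ}{dP}=\beta g_Q-b_Q^{\mathrm T}\phi+\text{constant},\qquad \Theta(Q)=a. \tag{1}
$$
They are the Lagrange conditions for minimizing
$$
Q\log(dQ/dP)+|b_Q|^2/2 \tag{2}
$$
subject to $\Theta(Q)=a$. When $\mu=1$, we have $\mathbb S=\{-1,1\}$ and $b_Q=0$, so (2) is the Kullback–Leibler divergence.

**Lemma 1.** *There are $a_0,c>0$ such that, for $0<a\le a_0$ and $u\in\mathbb S$, system (1) has exactly one solution with $\|dQ/dP-1-a^{1/2}\phi_u\|_\infty\le ca^{1/2}$ and $|\beta-1/2|\le c$. Let $J(a,u)$ be the value of (2) at this solution. Then $J$ is continuous and, uniformly in $u$,*
$$
\|dQ/dP-1-a^{1/2}\phi_u\|_\infty=O(a),\qquad \partial J/\partial a=\beta=1/2+O(a^{1/2})>0,
$$
$$
J(a,u)=a/2+c_3(u)a^{3/2}+c_4(u)a^2+O(a^{5/2}), \tag{3}
$$
*where $c_3$ and $c_4$ are continuous and $c_3$ is odd.*

Define
$$
H_n(a)=-2\log\int e^{-nJ(a,u)}\,d\nu(u)\quad(0<a\le a_0),
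$$
and extend $H_n$ continuously to $\mathbb R$ with slope $n$ outside this interval. The function is strictly increasing. Put $\widetilde L_n=H_n(\max_{j<k}U_{jk})$. Drton et al. (2020) use, in effect, $na$ in place of $H_n(a)$.

Let $q_\alpha$ and $\widetilde q_\alpha$ be the $1-\alpha$ quantiles of
$$
G(y)=\exp\{-(8\pi)^{-1/2}e^{-y/2}\},\qquad \widetilde G(y)=\exp\Big\{-\frac{2^{\mu/2-2}\kappa}{\Gamma(\mu/2)}e^{-y/2}\Big\}.
$$
The proposed tests are
$$
T_\alpha=1\{L_n-4\log d+\log\log d>q_\alpha\},\qquad
\widetilde T_\alpha=1\{\widetilde L_n-4\log d-(\mu-2)\log\log d>\widetilde q_\alpha\}.
$$
Neither $I_n$ nor $H_n$ depends on $d$ or on the distribution of $X$.

### 2·2. Examples

*Example* 1 (*Spearman's rho*). Both score sequences are proportional to $i-(n+1)/2$, and $M_n\le3$.

*Example* 2 (*Normal scores*). Both sequences are proportional to $\Phi^{-1}\{i/(n+1)\}$, where $\Phi$ is the standard normal distribution function. Here $M_n=O(\log n)$. This statistic is excluded by Han et al. (2017).

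*Example* 3 (*Kendall's tau*). This statistic is in family II. The number of inversions of $\sigma_{12}$ is a sum of independent uniform variables on $\{0,\ldots,i-1\}$, $i=1,\ldots,n$. Thus $I_n$ is readily computed from
$$
E_{H_0}e^{z\tau_{12}}=\prod_{i=1}^n\frac{\sinh(it)}{i\sinh t},\qquad t=\frac{2z}{n(n-1)}.
$$

*Example* 4 ($D$, $R$ *and* $\tau^*$). In the normalization of Drton et al. (2020), take $U_{jk}$ to be $\pi^4\widehat D_{jk}/30$, $\pi^4\widehat R_{jk}/90$ or $\pi^4\widehat\tau^*_{jk}/54$. Let $Q$ be absolutely continuous, with distribution function $F$ and margins $F_1,F_2$. The definitions of $D$ and $R$, and the identity $3\widehat D+2\widehat R=5\widehat\tau^*$ of that paper, give
$$
\Theta(Q)=\pi^4\int(F-F_1F_2)^2\{\omega\,dF+(1-\omega)\,dF_1dF_2\}, \tag{4}
$$
with $\omega=1$, $0$ and $1/3$, respectively. All three statistics are in family III. The eigenvalues are $(ij)^{-2}$, $i,j\ge1$, with eigenfunctions $\phi_{ij}(z)=2\cos(i\pi z_1)\cos(j\pi z_2)$. In particular, $\mu=1$.

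## 3. Limiting null distributions

Throughout, $n\to\infty$ and $d=d_n\to\infty$. The letters $c$ and $C$ denote positive constants that may change from line to line. We begin with the non-degenerate families.

**Theorem 1.** *For a statistic in family I or II, suppose that $M_n^2\log d=o(n)$. Under $H_0$, for every $y\in\mathbb R$,*
$$
\mathrm{pr}(L_n-4\log d+\log\log d\le y)\to G(y).
$$

For every statistic covered by Han et al. (2017), the condition is $\log d=o(n)$. For normal scores, $\log d=o(n/\log^2n)$ suffices. The next theorem is the degenerate counterpart.

**Theorem 2.** *For a statistic in family III, suppose that $\log d=o(n)$. Under $H_0$, for every $y\in\mathbb R$,*
$$
\mathrm{pr}\{\widetilde L_n-4\log d-(\mu-2)\log\log d\le y\}\to\widetilde G(y).
$$

**Corollary 1.** *Under the respective conditions, the sizes of $T_\alpha$ and $\widetilde T_\alpha$ tend to $\alpha$.*

Theorem 2 rests on a tail asymptotic that does not involve ranks. The definitions for family III, and Lemma 1, apply on any probability space.

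**Theorem 3.** *Let $Z_1,\ldots,Z_n$ be independent with an arbitrary common law $P$. Let $U_n$ be a $U$-statistic with a bounded symmetric kernel such that $h^{(0)}=0$, $h^{(1)}=0$ and the largest eigenvalue of $\mathcal K$ is one. If $a=a_n\to0$ and $na\to\infty$, then*
$$
\mathrm{pr}(U_n>a)=\{1+o(1)\}\frac{2^{1-\mu/2}\kappa}{\Gamma(\mu/2)}(na)^{\mu/2-1}\int e^{-nJ(a,u)}\,d\nu(u). \tag{5}
$$

*Remark* 1. In the setting of Drton et al. (2020), the weak limit of $nU_n$ has a tail at $x$ asymptotic to $\kappa\,\mathrm{pr}(\chi^2_\mu>x)$ (Zolotarev, 1961). This is asymptotic to the right side of (5) with $a=x/n$ and $J$ replaced by $a/2$. By (3), the ratio of the two tails therefore tends to one for $x=o(n^{1/3})$, whatever the eigenvalue decay, and for $x=o(n^{1/2})$ if $c_3\equiv0$. The first range is exact if $c_3\not\equiv0$. The second is exact if $c_4$ is a non-zero constant.

## 4. Optimality of the growth conditions

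The *uncorrected test* replaces $2I_n(W_{jk})$ by $W_{jk}^2$, or $H_n(a)$ by $na$. Let $\alpha_n$ be its size. Up to an $o(1)$ change in the critical value, which does not affect what follows, these are the tests of Han et al. (2017) and Drton et al. (2020).

Write $\gamma_r$ for the $r$th null cumulant of $W_{12}$. We distinguish two cases.

- A statistic in family I or II is *skewed* if $M_n=O(1)$ and $n^{1/2}\gamma_3\to\gamma\neq0$. We then set $\mathbb S=\{-1,1\}$ and $c_3(u)=-\gamma u/6$. A statistic in family III is skewed if $c_3\not\equiv0$.
- A statistic in family I or II is *unskewed with coefficient* $c_4$ if $\gamma_3=0$ and $n\gamma_4\to-24c_4$. In family III this means that $c_3\equiv0$ and $c_4(u)\equiv c_4$.

**Theorem 4.** *Suppose that $M_n^6\log d=o(n)$.*

(a) *In family III, $\alpha_n\to\alpha$ if $\log d=o(n^{1/3})$, and also if $c_3\equiv0$ and $\log d=o(n^{1/2})$.*

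(b) *For a skewed statistic, if $n^{-1/3}\log d\to\ell\in[0,\infty]$, then*
$$
\alpha_n\to1-(1-\alpha)^\vartheta,\qquad \vartheta=\int\exp\{-8\ell^{3/2}c_3(u)\}\,d\nu(u),
$$
*where $\vartheta=\infty$ if $\ell=\infty$. Hence $\alpha_n\to\alpha$ if and only if $\log d=o(n^{1/3})$.*

(c) *For an unskewed statistic with $c_4\ne0$, if $n^{-1/2}\log d\to\ell\in[0,\infty]$, then*
$$
\alpha_n\to1-(1-\alpha)^\vartheta,\qquad\vartheta=\exp(-16c_4\ell^2).
$$
*Hence $\alpha_n\to\alpha$ if and only if $\log d=o(n^{1/2})$.*

Part (b) applies when both score functions are $t\mapsto t^2$, a case covered by Han et al. (2017). Their exponent $1/3$ therefore cannot be raised over their whole class without a correction. The classical statistics fall under part (c).

**Corollary 2.** *The statistics in Examples 1–4 are unskewed, with the coefficients below. The last column gives the limiting size when $n^{-1/2}\log d\to\infty$ within the regime of Theorem 4.*

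| Statistic | $c_4$ | $\lim\alpha_n$ |
|---|---|---|
| Spearman's rho | $19/100$ | $0$ |
| Normal scores | $1/4$ | $0$ |
| Kendall's tau | $9/100$ | $0$ |
| Blum–Kiefer–Rosenblatt's $R$ | $37/240$ | $0$ |
| Bergsma–Dassios–Yanagimoto's $\tau^*$ | $9/80$ | $0$ |
| Hoeffding's $D$ | $-1/48$ | $1$ |

## 5. Discussion

The statistics $D$, $R$ and $\tau^*$ have the same limiting null law after scaling, yet their uncorrected tests fail in opposite directions. The difference comes from the third Hoeffding projection, which the weak limit does not see.

Expressed as thresholds for $W_{jk}$ or $U_{jk}$, the corrected critical values are $1+o(1)$ times the uncorrected ones. The correction thus leaves the detection threshold unchanged to first order.

We have not treated $\log d\asymp n$, or degenerate kernels whose second projection has no positive eigenvalue. Our results are asymptotic, and we make no claim about accuracy at small $n$.

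# Supplementary Material

## A. Technical proofs

### A·1. Overview

Auxiliary lemmas are collected in Section A·7. We write $U_n(f)$ for the $U$-statistic with kernel $f$. A symmetric kernel is *canonical* if it integrates to zero in each argument. Besides the inequalities of Hoeffding, Bernstein and Berry–Esseen, we use the following results.

**(R1)** (Barvinok, 2016.) A complex square matrix whose entries all lie within $0.195$ of one has non-zero permanent.

**(R2)** (Carlen et al., 2006.) For an $n\times n$ matrix $A$, $|\mathrm{per}\,A|/n!\le\prod_i(n^{-1}\sum_j|A_{ij}|^2)^{1/2}$.

**(R3)** (Féray et al., 2016, Chapter 9.) If $N$ variables bounded by $A$ have a dependency graph of maximal degree less than $D$, the $r$th cumulant of their sum is at most $2^{r-1}r^{r-2}ND^{r-1}A^r$ in absolute value.

**(R4)** (Arcones & Giné, 1993, Proposition 2.3.) For a bounded canonical kernel $f$ of order $r$,
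$$
\mathrm{pr}\{n^{r/2}|U_n(f)|>t\}\le C_r\exp\{-c_r(t/\|f\|_\infty)^{2/r}\}.
$$

**(R5)** (Giné et al., 2000, with the decoupling inequality in de la Peña & Giné, 1999.) For a bounded canonical kernel $f$ of order two, with $L^2$ operator norm $\|f\|_{\rm op}$, and universal constants $c,C$,
$$
\mathrm{pr}\{n|U_n(f)|>t\}\le C\exp\Big[-c\min\Big\{\frac{t^2}{\|f\|_2^2},\frac t{\|f\|_{\rm op}},\frac{(nt^2)^{1/3}}{\|f\|_\infty^{2/3}},\frac{(nt)^{1/2}}{\|f\|_\infty^{1/2}}\Big\}\Big].
$$

**(R6)** (Bentkus, 2003.) Consider a normalized sum of $n$ independent copies of a centred vector in $\mathbb R^N$ with identity covariance and norm at most $A$. Its probability of any convex set is within $C_{N,A}n^{-1/2}$ of the standard Gaussian probability.

### A·2. Proof of Theorem 1

*Step 1: cumulant bounds.* We claim that
$$
|\gamma_r|\le r!\,\Delta^{2-r}\quad(r\ge3),\qquad \Delta=cn^{1/2}/M_n. \tag{A1}
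$$

In family I, $Ee^{zV_{12}}=\mathrm{per}(e^{za_{ni}b_{nj}})/n!$. Since $e^{1/6}-1<0.195$, (R1) shows that this function has an analytic logarithm on $|z|\le\rho=1/(6M_n)$. On that disc, (R2) and the inequality $e^t\le1+t+t^2$ for $|t|\le1$ give
$$
|Ee^{zV_{12}}|\le\prod_i(1+4|z|^2a_{ni}^2)^{1/2}\le e^{2n\rho^2}.
$$
By the Borel–Carathéodory coefficient inequality, the $r$th Taylor coefficient of the logarithm is at most $4n\rho^{2-r}$ in absolute value. As $\mathrm{var}(V_{12})=n^2/(n-1)\ge n$, (A1) holds with $c=1/24$.

In family II, apply (R3) with $N=\binom nm$ and $D=m\binom{n-1}{m-1}=m^2N/n$. The $r$th cumulant of $U_{12}$ is at most $C^rr!\,n^{1-r}$ in absolute value. Since $\mathrm{var}(U_{12})\ge c/n$, (A1) follows.

*Step 2: the maximum.* Put $t=4\log d-\log\log d+y$, so that $t=o(\Delta^2)$. The function $I_n$ is convex and minimized at zero. By (A9) in Lemma A2,
$$
\{2I_n(W_{12})>t\}=\{W_{12}>x_+\}\cup\{W_{12}<-x_-\},
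$$
where $2I_n(\pm x_\pm)=t$ and $x_\pm\sim t^{1/2}$. By (A8), applied to $\pm W_{12}$, each of these two events has probability $\{1+o(1)\}(2\pi t)^{-1/2}e^{-t/2}$. The expected number of exceedances among the $d(d-1)/2$ pairs thus tends to $(8\pi)^{-1/2}e^{-y/2}$. Lemma A1 completes the proof. □

### A·3. Proof of Lemma 1

For $dQ=(1+f)\,dP$ with $f$ bounded, $\Theta(Q)$ and $g_Q$ are polynomials in $f$. In the supremum norm,
$$
\Theta(Q)=P(f\mathcal Kf)+O(\|f\|_\infty^3),\qquad g_Q-Pg_Q=2\mathcal Kf+O(\|f\|_\infty^2). \tag{A2}
$$
Write $dQ/dP=e^{\epsilon\chi}/Pe^{\epsilon\chi}$, where $\chi$ lies in the Banach space $L_0^\infty$ of bounded centred functions and $P(\chi\phi_u)=1$. The first equation in (1) becomes
$$
\chi-\epsilon^{-1}\{\beta(g_Q-Pg_Q)-b_Q^{\mathrm T}\phi\}=0.
$$
The left side extends analytically to $\epsilon=0$. There it equals $\chi-2\beta\mathcal K\chi+\mathcal P_u\chi$, where $\mathcal P_u\chi=\phi^{\mathrm T}\Pi_uP(\chi\phi)$.

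At $\epsilon=0$, the pair $(\chi,\beta)=(\phi_u,1/2)$ solves this equation and the normalization. Their derivative in $(\chi,\beta)$ is
$$
(\chi',\beta')\mapsto\big(\chi'-\mathcal K\chi'+\mathcal P_u\chi'-2\beta'\phi_u,\ P(\chi'\phi_u)\big).
$$
On $L^2(P)$, the operator $\mathrm{Id}-\mathcal K+\mathcal P_u$ has null space spanned by $\phi_u$ and is boundedly invertible on the orthogonal complement. Also, $\mathcal K-\mathcal P_u$ maps $L^2$ boundedly into $L^\infty$. The derivative is therefore an isomorphism of $L_0^\infty\times\mathbb R$.

The analytic implicit function theorem and the compactness of $\mathbb S$ give a locally unique solution for $|\epsilon|\le\epsilon_0$, analytic in $(\epsilon,u)$. Along it, $f=\epsilon\phi_u+O(\epsilon^2)$, $\beta=1/2+O(\epsilon)$ and $\Theta(Q)=\epsilon^2\{1+O(\epsilon)\}$. The signed square root of $\Theta(Q)$ can therefore replace $\epsilon$ as an analytic parameter.

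This proves existence, local uniqueness and (3). The symmetry $(\epsilon,u,\chi)\mapsto(-\epsilon,-u,-\chi)$ shows that $c_3$ is odd. Finally, let a dot denote differentiation in $a$. By (1), and since $b_Q\perp u$,
$$
\dot J=P\{\dot f\log(1+f)\}+b_Q^{\mathrm T}\dot b_Q=\beta\dot\Theta-b_Q^{\mathrm T}P(\dot f\phi)+b_Q^{\mathrm T}\dot b_Q=\beta.\qquad□
$$

### A·4. Proof of Theorem 3

Put $x=na$ and $S=n^{-1}\sum_i\phi(Z_i)$. Fix $p\in(1,2)$ with $p\sup_{l>\mu}\lambda_l<1$. Fix $\delta\in(0,1/8)$ small enough that $c_0=p-1-2p\delta>0$. Constants may depend on $\delta$, except in terms written $O(\delta)$.

We repeatedly use the fact that, for bounded $e$,
$$
\Big\{n^{-1/2}\sum_ie(Z_i)\Big\}^2=nU_n(e\otimes e)+O(1). \tag{A3}
$$

*Step 1: localization.* Let $\mathcal G=\{(1-\delta)a^{1/2}\le|S|\le(1+\delta)a^{1/2}\}$. By (A3), Lemma A3 applies with $\theta=1$, up to bounded terms, to each of
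$$
n|S|^2,\qquad p\,nU_n-(p-1)n|S|^2.
$$
If $|S|>(1+\delta)a^{1/2}$, the first exceeds $(1+\delta)x$. If $U_n>a$ and $|S|<(1-\delta)a^{1/2}$, the second exceeds $\{1+(p-1)\delta\}x$. Since $x=o(n)$,
$$
\mathrm{pr}(U_n>a,\ \mathcal G^c)\le Ce^{-(1+c)x/2}. \tag{A4}
$$

*Step 2: change of measure in one direction.* Let $\mathcal L_u=\{u^{\mathrm T}S\ge(1-2\delta)a^{1/2}\}$. Steps 2–4 prove that, uniformly in $u$,
$$
E\big[e^{-n|\Pi_uS|^2/2};\,U_n>a,\ \mathcal L_u\big]=\{\kappa+o(1)\}(2\pi x)^{-1/2}e^{-nJ(a,u)}. \tag{A5}
$$
By compactness, it suffices to treat a convergent sequence $u=u_n$.

Let $(Q,\beta)$ be given by Lemma 1. Let $\widetilde e_1=g_Q/\|g_Q\|_{L^2(Q)}$, and put
$$
Y=n^{-1/2}\sum_i\widetilde e_1(Z_i),\qquad Y^\perp=n^{1/2}\Pi_u(S-Q\phi),\qquad s=\beta n^{1/2}\|g_Q\|_{L^2(Q)}.
$$
By (A2) and $Qg_Q=0$, we have $g_Q=2a^{1/2}\phi_u+O(a)$. Hence $\|\widetilde e_1-\phi_u\|_\infty=O(a^{1/2})$ and $s\sim x^{1/2}$.

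The Hoeffding decomposition under $Q$ reads
$$
\beta n(U_n-a)=sY+A,\qquad A=\beta n\sum_{r=2}^m\binom mrU_n(h_Q^{(r)}).
$$
The kernels $h_Q^{(r)}$ are bounded, and $\|h_Q^{(2)}-h^{(2)}\|_\infty\to0$. Equation (1) gives the exact identity
$$
\sum_i\log\frac{dQ}{dP}(Z_i)+\frac n2|\Pi_uS|^2=nJ(a,u)+sY+\frac12|Y^\perp|^2.
$$
The left side of (A5) is therefore $e^{-nJ(a,u)}E_Q(\Xi;\mathcal L_u)$, where
$$
\Xi=\exp(-sY-|Y^\perp|^2/2)\,1\{sY+A>0\}.
$$
It remains to show that $sE_Q(\Xi;\mathcal L_u)\to(2\pi)^{-1/2}\kappa$.

*Step 3: reduction to bounded values of $sY$.* Put $Y_0=n^{1/2}(u^{\mathrm T}S-Q\phi_u)$ and $\mathcal E=\{|Y-Y_0|>\delta s\}$. The difference $Y-Y_0$ is a normalized sum of $Q$-centred terms of size $O(a^{1/2})$. Thus $|Y-Y_0|\le Cs$ always, and $Q(\mathcal E)\le2e^{-cn}$ by Hoeffding's inequality.

Since $Q\phi_u=a^{1/2}+O(a)$, we have $Y_0\ge-3\delta s$ on $\mathcal L_u$ for large $n$. Hence $\Xi\le e^{Cs^2}$ on $\mathcal L_u$, and $\mathcal E\cap\mathcal L_u$ contributes $O(e^{Cs^2-cn})=o(1/s)$. On $\mathcal L_u\setminus\mathcal E$ we have $Y\ge-4\delta s$.

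Fix $L>1$. Summing Lemma A4(i) over unit intervals gives
$$
sE_Q(\Xi;\,sY>L)\le Ce^{-L}.
$$

Next suppose that $t=-sY\in[L,4\delta s^2]$, so that $Y^2\le4\delta t$. Put
$$
B=p(A-Y^2/2)-|Y^\perp|^2/2.
$$
If $A>t$, then $B>(1+c_0)t-|Y^\perp|^2/2$. Also $(1+c_0)t\le s^2$. Therefore
$$
\Xi\le e^{-c_0t}\exp\{\min(B,s^2)\}. \tag{A6}
$$

By (A3), $B$ differs by $O(1)$ from a statistic of the form (A10) under $Q$. Its second-order kernel is uniformly within $o(1)$ of the kernel of
$$
\tfrac p2(\mathcal K-\phi_u\otimes\phi_u)-\tfrac12\mathcal P_u.
$$
The non-zero eigenvalues of this operator are among $(p-1)/2$ and $p\lambda_l/2$, $l>\mu$. They are thus bounded above by a constant less than $1/2$. An operator with kernel $f$ on $L^2(Q)$ is unitarily equivalent to the one with kernel $q(z)^{1/2}f(z,z')q(z')^{1/2}$ on $L^2(P)$, where $q=dQ/dP\to1$ uniformly. So Lemma A4(iii) applies to $B$. Summing (A6) over unit intervals gives
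$$
sE_Q(\Xi;\,-4\delta s^2\le sY<-L)\le Ce^{-c_0L}.
$$

Finally, for large $n$, the event $\mathcal L_u$ holds on $\{|sY|\le L\}\setminus\mathcal E$, and $\Xi\le e^L$ on $\{|sY|\le L\}$. We conclude that
$$
\limsup_n\ s\,\big|E_Q(\Xi;\mathcal L_u)-E_Q(\Xi;\,|sY|\le L)\big|\le Ce^{-c_0L}, \tag{A7}
$$
where $C$ does not depend on $L$.

*Step 4: the local limit.* Choose orthonormal eigenfunctions $e_1,e_2,\ldots$ for $\lambda_1,\lambda_2,\ldots$, with $e_1=\lim\phi_{u_n}$. Fix $N\ge\mu$, no larger than the number of non-zero eigenvalues. Apply the Gram–Schmidt procedure in $L^2(Q)$ to $1,\widetilde e_1,e_2,\ldots,e_N$. It yields $1,\widetilde e_1,\ldots,\widetilde e_N$, with $\widetilde e_l\to e_l$ uniformly. Put $\xi_l=n^{-1/2}\sum_i\widetilde e_l(Z_i)$, so that $\xi_1=Y$.

Consider the finite measures $\mathbb M_n(\cdot)=sQ^n(\,\cdot\cap\{|sY|\le L\})$. We have $s\to\infty$ and $sn^{-1/2}\to0$. By (R6), applied to boxes, the image of $\mathbb M_n$ under $(s\xi_1,\xi_2,\ldots,\xi_N)$ converges weakly to
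$$
(2\pi)^{-1/2}\,dt\ \text{on }[-L,L],\quad\text{times the standard Gaussian law on }\mathbb R^{N-1}.
$$

Lemma A4(ii) gives two approximations. First, in a suitable orthonormal basis of $u_n^\perp$, the difference between $Y^\perp$ and $(\xi_2,\ldots,\xi_\mu)$ tends to zero in $L^1(\mathbb M_n)$. Second,
$$
\limsup_n\int\Big|A-\frac12\sum_{l\le N}\lambda_l(\xi_l^2-1)\Big|\,d\mathbb M_n\le C_L\Big(\sum_{l>N}\lambda_l^2\Big)^{1/2}.
$$
For the latter, use
$$
\xi_l^2-1=(n-1)U_n(\widetilde e_l\otimes\widetilde e_l)+U_n(\widetilde e_l^{\,2}-1),
$$
and note that the $L^2(Q^2)$ norm of $\beta\binom m2h_Q^{(2)}-\frac12\sum_{l\le N}\lambda_l\widetilde e_l\otimes\widetilde e_l$ tends to $\frac12(\sum_{l>N}\lambda_l^2)^{1/2}$. Moreover, $\xi_1^2\le L^2/s^2\to0$ on the support of $\mathbb M_n$.

Let $\zeta_2,\zeta_3,\ldots$ be independent standard Gaussian variables, and put
$$
\zeta^\perp=(\zeta_2,\ldots,\zeta_\mu),\qquad A_\infty=-\frac12+\frac12\sum_{l\ge2}\lambda_l(\zeta_l^2-1).
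$$
Letting $N$ grow, we find that the image of $\mathbb M_n$ under $(sY,Y^\perp,A)$ converges weakly to $(2\pi)^{-1/2}dt$ on $[-L,L]$ times the law of $(\zeta^\perp,A_\infty)$. The function defining $\Xi$ is bounded on this set, and is continuous almost everywhere for the limit. Hence
$$
sE_Q(\Xi;\,|sY|\le L)\to(2\pi)^{-1/2}E\int_{-L}^Le^{-t-|\zeta^\perp|^2/2}\,1\{t>-A_\infty\}\,dt.
$$
As $L\to\infty$, the right side increases to
$$
(2\pi)^{-1/2}E\exp(A_\infty-|\zeta^\perp|^2/2)=(2\pi)^{-1/2}\kappa.
$$
With (A7), this proves (A5).

*Step 5: integration over directions.* Put
$$
w(S)=\int e^{-n|\Pi_uS|^2/2}\,1_{\mathcal L_u}\,d\nu(u),\qquad w_0=\frac{\Gamma(\mu/2)}{2\pi^{\mu/2}}\Big(\frac{2\pi}x\Big)^{(\mu-1)/2}.
$$
If $\mu=1$, then $w(S)\le w_0=1/2$, with equality on $\mathcal G$.

If $\mu>1$, write $|\Pi_uS|=|S|\sin\psi$, where $\psi$ is the angle between $u$ and $S$. The event $\mathcal L_u$ forces $\psi<\pi/2$ and $|S|\ge(1-2\delta)a^{1/2}$. On $\mathcal G$, it holds for all $\psi$ in a fixed neighbourhood of zero. Laplace's method therefore gives $w(S)\le Cw_0$ everywhere, and $w(S)=\{1+O(\delta)+o(1)\}w_0$ uniformly on $\mathcal G$.

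Integrating (A5) against $\nu$ gives
$$
E\{w(S);\,U_n>a\}=\{\kappa+o(1)\}(2\pi x)^{-1/2}\int e^{-nJ(a,u)}\,d\nu(u).
$$
By (3), $nJ(a,u)=x/2+o(x)$ uniformly in $u$, so (A4) shows that $\mathcal G^c$ is negligible. Dividing by $w_0$ gives (5) up to a factor $1+O(\delta)+o(1)$. Let $\delta\downarrow0$. □

### A·5. Proof of Theorem 2

Let $a_n$ solve $H_n(a_n)=4\log d+(\mu-2)\log\log d+y$. By (3), $H_n(a)=na\{1+O(a^{1/2})\}$ on $(0,a_0]$. Thus $a_n\to0$ and $na_n\sim4\log d$. Theorem 3 gives
$$
\binom d2\mathrm{pr}(U_{12}>a_n)\sim\frac{d^2}2\,\frac{2^{1-\mu/2}\kappa}{\Gamma(\mu/2)}(4\log d)^{\mu/2-1}e^{-H_n(a_n)/2}\to\frac{2^{\mu/2-2}\kappa}{\Gamma(\mu/2)}e^{-y/2}.
$$
Lemma A1 completes the proof. Corollary 1 follows from Theorems 1 and 2. □

### A·6. Proofs of Theorem 4 and Corollary 2

*Proof of Theorem 4.* Let $x\sim4\log d$ be the uncorrected critical value for $W_{jk}^2$ or $nU_{jk}$. By (A8) or (5), the expected number of exceedances is $-\{1+o(1)\}\vartheta_n\log(1-\alpha)$, where
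$$
\vartheta_n=\int e^{-r_n(u)}\,d\nu(u).
$$
Here $r_n(u)=I_n(ux^{1/2})-x/2$, $u=\pm1$, in families I and II, and $r_n(u)=nJ(x/n,u)-x/2$ in family III. By Lemma A1, $\vartheta_n\to\vartheta\in[0,\infty]$ implies $\alpha_n\to1-(1-\alpha)^\vartheta$.

Part (a) follows from (3). For a skewed statistic, (3) or (A9) gives, uniformly in $u$,
$$
r_n(u)=\{c_3(u)+o(1)\}x^{3/2}n^{-1/2}.
$$
The function $c_3$ is odd, continuous and not identically zero. So $\vartheta>1$ when $0<\ell<\infty$, by Jensen's inequality, and $\vartheta_n\to\infty$ when $\ell=\infty$.

For an unskewed statistic, $r_n(u)=\{c_4+o(1)\}x^2/n$. In families I and II this uses $x^{5/2}\Delta^{-3}=o(x^2/n)$, which follows from $M_n^6\log d=o(n)$. The two equivalences follow by passing to subsequences. □

*Proof of Corollary 2.* In Examples 1–3 the null law is symmetric, so $\gamma_3=0$.

In family I, the permutation moments of Pitman (1937) give
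$$
n^{1/2}\gamma_3\to A_3B_3,\qquad n\gamma_4\to(A_4-3)(B_4-3)-6,
$$
whenever $n^{-1}\sum_ia_{ni}^r\to A_r$ and $n^{-1}\sum_ib_{ni}^r\to B_r$ for $r=3,4$. We have $A_4=B_4=9/5$ in Example 1 and $A_4=B_4=3$ in Example 2. The first limit also verifies that the scores $t\mapsto t^2$ are skewed, their third central moment being $16/945$.

In Example 3, the number of inversions has variance asymptotic to $n^3/36$ and fourth cumulant $-\sum_i(i^4-1)/120\sim-n^5/600$. Thus $n\gamma_4\to-54/25$.

For Example 4, write $dQ/dP=1+f$ and $f=f_0+f_1(z_1)+f_2(z_2)$, where $f_0$ has zero margins and $f_1,f_2$ are centred. Let $\mathcal If=\int_0^{z_1}\!\int_0^{z_2}f_0$ and $G_i=\int_0^{z_i}f_i$. Then $F-F_1F_2=\mathcal If-G_1G_2$, and (4) becomes
$$
\Theta(Q)=\pi^4P\big[(\mathcal If-G_1G_2)^2\{1+f_1+f_2+\omega f_0+(1-\omega)f_1f_2\}\big].
$$
Its cubic part is
$$
\Theta_3(f)=\pi^4P\{(\mathcal If)^2(f_1+f_2+\omega f_0)-2G_1G_2\,\mathcal If\}.
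$$
Its quartic part vanishes at $\phi=\phi_{11}$. Put $C_i=\cos(2\pi z_i)$. Since $\mathcal I\phi_{ij}=2\sin(i\pi z_1)\sin(j\pi z_2)/(\pi^2ij)$,
$$
\pi^4(\mathcal I\phi)^2=(1-C_1)(1-C_2),\qquad \phi\,\mathcal I\phi=2\,\mathcal I\phi_{22},\qquad \phi^2=1+C_1+C_2+\phi_{22}/2.
$$
It follows that $\Theta_3(\phi)=P\phi^3=0$ and $P\phi^4=9/4$. The centred gradient of $\Theta_3$ at $\phi$ is
$$
\nabla\Theta_3(\phi)=-C_1-C_2+\Big(\frac\omega2+\frac\omega4\Big)\phi_{22}.
$$
Consequently,
$$
\eta=\tfrac12\{\phi^2-1+\nabla\Theta_3(\phi)\}=\frac{2+3\omega}8\,\phi_{22}.
$$

On the solution of (1), write $f=\epsilon\phi+\epsilon^2f^*$ with $P(f^*\phi)=0$. Here $\epsilon$ has the sign of $u$, and $f^*$ is uniformly bounded. Then $a=\epsilon^2+O(\epsilon^4)$. Expand (1) to second order and project onto the orthogonal complement of $\{1,\phi\}$. This gives
$$
(\mathrm{Id}-\mathcal K)f^*=\eta+O(\epsilon),\qquad\text{so that}\qquad f^*=\tfrac{16}{15}\eta+O(\epsilon).
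$$
Since $J=P(f^2/2-f^3/6+f^4/12)+O(|\epsilon|^5)$,
$$
\begin{aligned}
J-\frac a2&=\epsilon^4\Big[\frac12P\{f^*(\mathrm{Id}-\mathcal K)f^*\}-P(\eta f^*)+\frac{P\phi^4}{12}\Big]+O(|\epsilon|^5)\\
&=a^2\Big\{\frac3{16}-\frac{(2+3\omega)^2}{120}\Big\}+O(a^{5/2}).
\end{aligned}
$$
Thus $c_3\equiv0$, and $\omega=0,1/3,1$ give $c_4=37/240,\ 9/80,\ -1/48$. □

### A·7. Auxiliary lemmas

**Lemma A1.** *Let $\mathcal A_n$ be a set of permutations, and put $\Lambda=\binom d2\mathrm{pr}(\sigma_{12}\in\mathcal A_n)$. Under $H_0$, the probability $p_0$ that no $\sigma_{jk}$ belongs to $\mathcal A_n$ satisfies*
$$
|p_0-e^{-\Lambda}|\le C\Lambda^2/d,\qquad p_0\le1/\Lambda.
$$

*Proof.* Two relative permutations that share one coordinate are, given that coordinate, independent and uniform. So the $\sigma_{jk}$ are pairwise independent, and Chebyshev's inequality gives the second bound.

Also, $\sigma_{jk}$ is independent of the collection of permutations involving neither $j$ nor $k$. By Theorem 1 of Arratia et al. (1989), $|p_0-e^{-\Lambda}|$ is at most a sum over ordered overlapping pairs of the products of marginal probabilities and, for distinct pairs, the joint probabilities. There are $O(d^3)$ terms, each equal to $\mathrm{pr}(\sigma_{12}\in\mathcal A_n)^2$. □

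The next lemma is a form of a classical result (Saulis & Statulevičius, 1991).

**Lemma A2.** *Let $W$ be bounded, with mean zero, variance one and cumulants satisfying (A1). Let $I_n$ be the Legendre transform of its cumulant generating function. There is a universal $c>0$ such that*
$$
\mathrm{pr}(W>x)=\frac{e^{-I_n(x)}}{(2\pi)^{1/2}x}\{1+O(x^{-2}+x/\Delta)\}\qquad(1\le x\le c\Delta), \tag{A8}
$$
$$
I_n(x)=\frac{x^2}2-\frac{\gamma_3x^3}6+\frac{(3\gamma_3^2-\gamma_4)x^4}{24}+O\Big(\frac{|x|^5}{\Delta^3}\Big)\qquad(|x|\le c\Delta). \tag{A9}
$$

*Proof.* The function $K(z)=\log Ee^{zW}$ is analytic for $|z|<\Delta$, and $|K'''|\le C/\Delta$ for $|z|\le\Delta/2$. Solving $K'(z)=x$ by series inversion gives (A9). It also gives $z=x\{1+O(x/\Delta)\}$ and $v^2=K''(z)=1+O(x/\Delta)$.

Under the law tilted by $e^{zW}$, the variable $W'=(W-x)/v$ has log characteristic function $-t^2/2+O(|t|^3/\Delta)$ for $|t|\le c\Delta$. By Esseen's smoothing inequality, its distribution function is within $C/\Delta$ of $\Phi$. Therefore
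$$
\mathrm{pr}(W>x)=e^{-I_n(x)}E_z(e^{-zvW'};\,W'>0)=e^{-I_n(x)}\big[e^{z^2v^2/2}\{1-\Phi(zv)\}+O(1/\Delta)\big].
$$
The Gaussian tail expansion gives (A8). □

In the remaining two lemmas, $Z_1,\ldots,Z_n$ are independent with a law $Q$ that may depend on $n$, and
$$
B_n=n\sum_{r=2}^mU_n(f_r), \tag{A10}
$$
where the $f_r$ are $Q$-canonical and bounded by $C_0$. They may also depend on $n$.

**Lemma A3.** *Suppose that the operator with kernel $f_2$ has no eigenvalue above $\theta>0$. For every $\theta'>\theta$, there are $c,C$, depending only on $(m,C_0,\theta,\theta')$, such that*
$$
Q(B_n>t)\le Ce^{-t/(2\theta')}\qquad(0\le t\le cn).
$$

*Proof.* We may assume that $t$, and hence $n$, exceeds a large constant. Fix a small $\eta>0$. For $r\ge3$, (R4) gives
$$
Q\{n|U_n(f_r)|>\eta t\}\le C\exp\{-c'n(\eta t/n)^{2/r}\}\le Ce^{-t/\theta}
$$
when $t/n$ is small enough.

Write $f_2=f'+f''$, where $f'$ is the spectral part with eigenvalues exceeding $\zeta$ in absolute value. It has at most $C_0^2/\zeta^2$ eigenfunctions, each centred and bounded by $C_0/\zeta$. The remainder satisfies $\|f''\|_{\rm op}\le\zeta$, $\|f''\|_2\le C_0$ and $\|f''\|_\infty\le C_\zeta$.

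Choose $\zeta$ small, then $t$ large and $t/n$ small. All four terms in (R5) then give
$$
Q\{n|U_n(f'')|>\eta t\}\le Ce^{-t/\theta}.
$$

Let $\xi$ be the vector of normalized sums of the eigenfunctions of $f'$. By (A3), $nU_n(f')\le\theta|\xi|^2+C_\zeta$. Bernstein's inequality, applied on a finite net of the unit sphere, gives
$$
Q(|\xi|^2>y)\le Ce^{-(1-\eta)y/2}\qquad(0\le y\le cn).
$$
Take $y=\{(1-m\eta)t-C_\zeta\}/\theta$, with $\eta$ small enough that $(1-\eta)(1-m\eta)/\theta>1/\theta'$, and add the bounds. □

The last lemma keeps the factor $1/s$ when a nonlinear statistic is integrated over a thin slab. It uses averaging over subsamples, in the spirit of Hoeffding (1963).

**Lemma A4.** *Let $Y=n^{-1/2}\sum_ie(Z_i)$, where $Qe=0$, $Qe^2=1$ and $|e|\le C_0$. Let $1\le s\le n^{1/2}$, and let $\mathcal W$ be the event that $sY$ lies in a given interval of length one. For large $n$, uniformly over such intervals, the following hold.*

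(i) $Q(\mathcal W)\le C/s$.

(ii) *If $f$ is canonical of order $r\le m$, then $E_Q\{|U_n(f)|;\mathcal W\}\le Cs^{-1}n^{-r/2}\|f\|_2$.*

(iii) *If Lemma A3 applies to $B_n$ with $\theta<1/2$, and $0\le t_n=o(n)$, then $E_Q[\exp\{\min(B_n,t_n)\};\mathcal W]\le C/s$.*

*Proof.* Fix $\eta\in(0,1)$ and put $n'=\lfloor(1-\eta)n\rfloor$. Apply the Berry–Esseen inequality to the last $n-n'$ observations. It gives
$$
Q(\mathcal W\mid Z_1,\ldots,Z_{n'})\le C_\eta(s^{-1}+n^{-1/2})\le 2C_\eta/s.
$$
This proves (i).

A $U$-statistic $U_n$ of order at most $m$ is the average of the same statistic over all subsamples of size $n'$. The event $\mathcal W$ is symmetric in the observations. For convex $\Psi\ge0$, Jensen's inequality therefore gives
$$
E_Q\{\Psi(U_n);\mathcal W\}\le E_Q\{\Psi(U_{n'});\mathcal W\}\le2C_\eta s^{-1}E_Q\Psi(U_{n'}). \tag{A11}
$$
Taking $\Psi(v)=|v|$ and using $E_QU_{n'}(f)^2=\binom{n'}r^{-1}\|f\|_2^2$ proves (ii).

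For (iii), choose $\theta'\in(\theta,1/2)$. Then choose $\eta$ small and $k$ large so that $(1-1/k)(1-\eta)>2\theta'$. Let $B_{n'}$ be (A10) computed from $n'$ observations, with the same kernels. Its $k$th absolute moment is bounded, by (R4).

Apply (A11) to $B_n/n$ with $\Psi(v)=(nv-t)_+$, followed by Hölder's inequality and Lemma A3. For $0\le t\le t_n$,
$$
\begin{aligned}
Q(B_n>t+1,\mathcal W)&\le Cs^{-1}E_Q(nB_{n'}/n'-t)_+\\
&\le Cs^{-1}Q(B_{n'}>n't/n)^{1-1/k}\le Cs^{-1}e^{-(1+c)t}.
\end{aligned}
$$
Finally,
$$
E_Q[\exp\{\min(B_n,t_n)\};\mathcal W]\le Q(\mathcal W)+\int_0^{t_n}e^t\,Q(B_n>t,\mathcal W)\,dt\le C/s.\qquad□
$$

## References

Arcones, M. A. & Giné, E. (1993). Limit theorems for $U$-processes. *Ann. Prob.* **21**, 1494–542.

Arratia, R., Goldstein, L. & Gordon, L. (1989). Two moments suffice for Poisson approximations: the Chen–Stein method. *Ann. Prob.* **17**, 9–25.

Bahadur, R. R. & Ranga Rao, R. (1960). On deviations of the sample mean. *Ann. Math. Statist.* **31**, 1015–27.

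Barvinok, A. (2016). Computing the permanent of (some) complex matrices. *Found. Comput. Math.* **16**, 329–42.

Bentkus, V. (2003). On the dependence of the Berry–Esseen bound on dimension. *J. Statist. Plan. Infer.* **113**, 385–402.

Bolthausen, E. (1986). Laplace approximations for sums of independent random vectors. *Prob. Theory Rel. Fields* **72**, 305–18.

Borovskikh, Yu. V. & Weber, N. C. (2003). Large deviations of $U$-statistics. I. *Lith. Math. J.* **43**.

Cai, T. T. & Jiang, T. (2012). Phase transition in limiting distributions of coherence of high-dimensional random matrices. *J. Mult. Anal.* **107**, 24–39.

Carlen, E., Lieb, E. H. & Loss, M. (2006). An inequality of Hadamard type for permanents. *Meth. Appl. Anal.* **13**.

de la Peña, V. H. & Giné, E. (1999). *Decoupling*. New York: Springer.

Drton, M., Han, F. & Shi, H. (2020). High-dimensional consistent independence testing with maxima of rank correlations. *Ann. Statist.* **48**, 3206–27.

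Féray, V., Méliot, P.-L. & Nikeghbali, A. (2016). *Mod-$\phi$ Convergence: Normality Zones and Precise Deviations*. Cham: Springer.

Giné, E., Latała, R. & Zinn, J. (2000). Exponential and moment inequalities for $U$-statistics. In *High Dimensional Probability II*, pp. 13–38. Boston: Birkhäuser.

Han, F., Chen, S. & Liu, H. (2017). Distribution-free tests of independence in high dimensions. *Biometrika* **104**, 813–28.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Am. Statist. Assoc.* **58**, 13–30.

Jiang, T. (2004). The asymptotic distributions of the largest entries of sample correlation matrices. *Ann. Appl. Prob.* **14**, 865–80.

Liu, H.-L., Liu, S.-H. & Lu, D. (2026). Refined Cramér-type moderate deviations by Stein's method under dependence. arXiv:2610.29078.

Nikitin, Ya. Yu. & Ponikarov, E. V. (1999). Rough large deviation asymptotics of Chernoff type for von Mises functionals and $U$-statistics. *Proc. St. Petersburg Math. Soc.* **7**.

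Osipov, L. V. (1978). On probabilities of large deviations for sums of independent random vectors. *Theory Prob. Applic.* **23**.

Pitman, E. J. G. (1937). Significance tests which may be applied to samples from any populations. II. The correlation coefficient test. *Suppl. J. R. Statist. Soc.* **4**, 225–32.

Saulis, L. & Statulevičius, V. A. (1991). *Limit Theorems for Large Deviations*. Dordrecht: Kluwer.

Shao, Q.-M. & Zhou, W.-X. (2014). Necessary and sufficient conditions for the asymptotic distributions of coherence of ultra-high dimensional random matrices. *Ann. Prob.* **42**, 623–48.

Wu, W., Yang, B., Zhou, W.-X. & Guo, X. (2026). Cramér-type moderate deviations for high-dimensional $U$-statistics. arXiv:2612.09435.

Yurinskii, V. V. (1991). On the asymptotics of large deviations in a Hilbert space. II. *Theory Prob. Applic.* **36**, 548–54.

Zhao, P., Wang, H. & Feng, L. (2026). Rank-based tests for mutual independence of high-dimensional random vectors via $L_q$ norm. arXiv:2605.25380.

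Zhou, W. (2007). Asymptotic distribution of the largest off-diagonal entry of correlation matrices. *Trans. Am. Math. Soc.* **359**, 5345–63.

Zolotarev, V. M. (1961). Concerning a certain probability problem. *Theory Prob. Applic.* **6**, 201–4.
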